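\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{{\mathbb R}}
\def\E{\mathsf{E}}

\title{A short proof of Shkredov's theorem on a question of Balog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short proof of Shkredov's lower bounds for $|A:A+A|$ and $|AA+A|$, where $A$ is any finite set of reals. The only results quoted are the Szemer\'edi--Trotter theorem and Pl\"unnecke's inequality. The proof shows that both sets have size $\gg |A|^{3/2+1/30}$.
}

\section{Introduction}

For a finite set $A\subset\R$ put
$$
AA+A=\{ab+c : a,b,c\in A\},\qquad A:A+A=\{a/b+c : a,b,c\in A,\ b\ne0\}.
$$
These sets mix addition with multiplication, so the sum--product principle of Erd\H{o}s and Szemer\'edi \cite{ES} suggests that they are large. Balog \cite{Balog} proved the lower bound $\gg|A|^{3/2}$ for sets of positive numbers and asked whether $AA+A$ must have essentially quadratic size. It is now known that it need not \cite{RSW,Lavine}, and the correct exponent is unknown. Shkredov \cite[Theorems 3 and 13]{Sh} went beyond $3/2$ as follows.

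\begin{theorem}[Shkredov]\label{t:Sh}
Let $A\subset\R$ be finite, $|A|\ge2$. Then
\begin{align}
|A:A+A|&\gg |A|^{\frac32+\frac1{82}}(\log|A|)^{-\frac2{41}},\label{f:Sh1}\\
|AA+A|&\gg |AA|^{\frac{11}{41}}|A:A|^{-\frac{11}{41}}|A|^{\frac{62}{41}}(\log|A|)^{-\frac2{41}}.\label{f:Sh2}
\end{align}
\end{theorem}

His proof reduces the problem to a theorem on sumsets of Szemer\'edi--Trotter sets \cite{Sh2}, which rests on the theory of higher energies. For positive sets, Roche-Newton \cite{RN} replaced $1/82$ by $1/26$ in (\ref{f:Sh1}), up to logarithms, and Roche-Newton, Ruzsa, Shen and Shkredov \cite{RRSS} proved that $|AA+A|\gg|A|^{3/2+c}$ with $c=2^{-222}$. For arbitrary real sets, Roche-Newton and Warren \cite{RW} obtained $c=1/194-o(1)$. Stevens and Warren \cite{SW} reached $c=3/170-o(1)$, using affine group energy, third energies and two regularisation lemmas; see \cite{Zhi} for other fields.

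We prove the following result, which implies Theorem \ref{t:Sh}.

\begin{theorem}\label{t:intro}
Let $A\subset\R$ be finite, $|A|\ge2$. Then
\begin{equation}\label{f:new1}
|A:A+A|,\ |AA+A|\gg|A|^{\frac32+\frac1{30}},
\end{equation}
and
\begin{equation}\label{f:new2}
|AA+A|^2\gg |A|^3\,\frac{|AA|}{|A:A|}.
\end{equation}
\end{theorem}

For $AA+A$ the exponent in (\ref{f:new1}) improves on \cite{SW}. For $A:A+A$ with $A$ positive, the bound of \cite{RN} remains stronger. Our proof uses no higher energies, regularisation or dyadic pigeonholing.

The idea is as follows. Let $S=AA+A$. As in \cite{Balog}, which builds on \cite{Soly}, consider the points $u+bv\in S\times S$ with $u,v\in A\times A$ and $b\in A$. We take only those $u$ and $v$ whose two coordinates are close in the ordering of $A$. Then $u+bv$ usually lies in a thin strip around the diagonal of $S\times S$. If $S$ is small, the Szemer\'edi--Trotter theorem applied to the strip shows that these vectors have few different slopes. But if there are few slopes, the same theorem shows that the sums $u+bv$ take too many values to fit into the strip.

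Several ingredients come from earlier work. The closest is \cite{RN}: our count of coincidences among the sums $u+bv$, including its division into cases, follows that paper, which in turn adapts Konyagin and Shkredov \cite{KS}. Counting close pairs in a sumset is the method of Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}, and blocks of consecutive elements are used in a similar way by Solymosi and Zahl \cite{SZ}. The last step towards (\ref{f:new2}) is Elekes's argument \cite{Elekes}, with Pl\"unnecke's inequality applied to $AA$ in the spirit of \cite{Sh}. What appears to be new is the bound for the number of slopes in Lemma \ref{l:slopes}, and the use of one strip in place of the sectors of \cite{Balog,Sh,RN,RRSS}.

\section{Notation}

All sets of numbers are finite and real. We write $A+B$, $AB$ and $A:B$ for the sets of sums, products and quotients (with nonzero denominator), $bA$ for $\{ba: a\in A\}$, and $A^{-1}$ for $\{1\}:A$. The {\it slope} of a vector $(x,y)$ is $y/x$. The constants implied by $\ll$ and $\gg$ are absolute. Our theorems are trivial when $|A|$ is bounded, so we always assume that $|A|$ is large.

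\section{Preliminaries}

We quote two classical results; both can be found in \cite{TV}. The second is needed only for (\ref{f:new2}).

\begin{theorem}[Szemer\'edi--Trotter]\label{t:ST}
A finite set of points $P$ and a finite set of lines $L$ in $\R^2$ have $\ll(|P||L|)^{2/3}+|P|+|L|$ incidences.
\end{theorem}

In particular, if there are at least $r|L|$ incidences and $r$ exceeds a suitable absolute constant, then
\begin{equation}\label{f:rich}
|P|\gg\min\{r^{3/2}|L|^{1/2},\ r|L|\}.
\end{equation}

\begin{theorem}[Pl\"unnecke]\label{t:Pl}
Let $C,D\subset\R\setminus\{0\}$ be nonempty and $|CD|\le K|C|$. Then $|ZDD|\le K^2|Z|$ for some nonempty $Z\subseteq C$.
\end{theorem}

The following form of Theorem \ref{t:ST} has no error terms.

\begin{lemma}\label{l:eq}
Let $B,Q,Y,Z\subset\R$ have at most $n$ elements each, and $0\notin Q$. Then the equation $qb+y=z$ has $\ll(n|Q||Y||Z|)^{2/3}$ solutions in $Q\times B\times Y\times Z$.
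\end{lemma}

\begin{proof}
Put $T=|Q||Y||Z|$. Since $q,y,z$ determine $b$, there are at most $T$ solutions, which suffices if $T\le n^2$. If $T>n^2$, apply Theorem \ref{t:ST} to the points $B\times Z$ and the lines $t\mapsto qt+y$. This gives $\ll(nT)^{2/3}+n^2\ll(nT)^{2/3}$ solutions.
\end{proof}

\section{The proof of the main results}

We treat products and quotients together.

\begin{theorem}\label{t:main}
Let $A,B,X\subset\R$, $|A|=|B|=n$ and $AB\subseteq X$. Then
\begin{equation}\label{f:main}
|A+X|^2\gg n^{3+\frac1{15}}\qquad\text{and}\qquad |A+X|^6\gg n^8|X|.
\end{equation}
\end{theorem}

Replacing $A,X$ by $-A,-X$ if necessary, and passing to subsets of $A$ and $B$ of size $\lfloor n/2\rfloor$, we may assume that $A$ is positive and $0\notin B$. Put
$$
S=A+X,\qquad M=|S|^2/n^3 .
$$
We must show that $M\gg n^{1/15}$ and $|X|\ll M^3n$.

Let $2\le w\le n$ be an integer and $k=\lfloor n/w\rfloor$, so that $kw\ge n/2$. Split the first $kw$ elements of $A$ into consecutive {\it blocks} $I_1<\dots<I_k$ of size $w$. For a nonempty $Z\subseteq S$ write $\langle Z\rangle=|S\cap[\min Z,\max Z]|$, and define the strip
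$$
P=\big\{(s_1,s_2)\in S\times S:\ \langle\{s_1,s_2\}\rangle\le16|S|/k\big\}.
$$
Clearly,
\begin{equation}\label{f:P}
|P|\le 32|S|^2/k\ll Mwn^2.
\end{equation}
Call a triple $(i,j,b)$, where $1\le i,j\le k$ and $b\in B$, {\it short} if $\langle I_i+bI_j\rangle\le16|S|/k$. For a short triple,
\begin{equation}\label{f:in}
u+bv\in P\qquad\text{for all } u\in I_i\times I_i,\ v\in I_j\times I_j .
\end{equation}

Most triples are short. Indeed, fix $b$ and divide the pairs $(i,j)$ into $2k-1$ classes, by the value of $i-j$ if $b>0$ and of $i+j$ if $b<0$. Within a class the sets $I_i+bI_j$ have disjoint convex hulls, so $\sum_{i,j}\langle I_i+bI_j\rangle\le2k|S|$. Hence at most $1/8$ of all triples are not short. Call the block $I_j$ {\it good} if $(i,j,b)$ is short for at least half of the $kn$ pairs $(i,b)$. Then at least $3/4$ of the blocks are good.

Let $V$ be the set of vectors $(a_1,a_2)$ such that $a_1<a_2$ lie in the same good block, and let $m$ be the number of different slopes of these vectors. Note that $|V|\le nw$.

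\begin{lemma}\label{l:slopes}
We have $m\ll M^2w^2$.
\end{lemma}

\begin{proof}
Through each point $(c,c)$, $c\in A$, draw a line with each of the $m$ slopes. The slopes exceed $1$, so these $mn$ lines are distinct. Fix a slope and a vector $v\in V$ with that slope, coming from a good block $I_j$. The points $(c,c)+bv$ with $c\in A$, $b\in B$ are distinct and lie on our lines of that slope. By (\ref{f:in}), at least $w\cdot kn/2\ge n^2/4$ of them belong to $P$. Thus (\ref{f:rich}) applies with $r=n/4$ and $|L|=mn$, and gives $|P|\gg m^{1/2}n^2$. Now use (\ref{f:P}).
\end{proof}

Let $U=\{(a_2,a_1):(a_1,a_2)\in V\}$. Its vectors also have $m$ slopes, all less than $1$. Let $\E$ be the number of solutions of
$$
u+bv=u'+b'v',\qquad u,u'\in U,\quad v,v'\in V,\quad b,b'\in B.
$$

\begin{lemma}\label{l:E}
We have $\E\ll w^2n^4+(mw^3+m^{4/3}w^{5/3})\,n^{11/3}$.
\end{lemma}

\begin{proof}
Put $U_\mu=\{c:(c,\mu c)\in U\}$ and $V_\lambda=\{a:(a,\lambda a)\in V\}$. These are subsets of $A$, and by H\"older's inequality
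$$
\sum_\mu|U_\mu|^{2/3},\ \sum_\lambda|V_\lambda|^{2/3}\ \le\ H:=m^{1/3}(nw)^{2/3}.
$$
Write $u=(c,\mu c)$, $v=(a,\lambda a)$, and similarly for $u',v'$. Then $\mu,\mu'<1<\lambda,\lambda'$, and the equation becomes
$$
c+ab=c'+a'b',\qquad \mu c+\lambda ab=\mu'c'+\lambda'a'b'.
$$

If $\lambda=\lambda'$ and $\mu=\mu'$, then $c=c'$ and $ab=a'b'$. Such a solution is determined by $u,v,b,a'$, so there are at most $w^2n^4$ of them.

If $\lambda\ne\lambda'$, eliminate $a'b'$ to get
$$
(\lambda-\lambda')ab+(\mu-\lambda')c=(\mu'-\lambda')c'.
$$
Fix $v',\lambda,\mu,\mu'$. The coefficients are nonzero, so by Lemma \ref{l:eq} there are $\ll(n|V_\lambda||U_\mu||U_{\mu'}|)^{2/3}$ choices of $(a,b,c,c')$, and each determines $b'$. The total is $\ll nw\cdot n^{2/3}H^3=mw^3n^{11/3}$.

If $\lambda=\lambda'$ and $\mu\ne\mu'$, eliminate $c'$ to get
$$
(\lambda-\mu')ab+(\mu-\mu')c=(\lambda-\mu')a'b'.
$$
Fix $v',\mu,\mu'$, and hence $a'$ and $\lambda$. By Lemma \ref{l:eq} there are $\ll(n^3|U_\mu|)^{2/3}$ choices of $(a,b,c,b')$, and each determines $c'$. The total is $\ll nw\cdot m\cdot n^2H=m^{4/3}w^{5/3}n^{11/3}$.
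\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For the first bound take $w=\lceil n^{1/15}\rceil$. We may assume that $M\le w$. Then $m\ll w^4$ by Lemma \ref{l:slopes}, and Lemma \ref{l:E} gives
$$
\E\ll w^2n^4+w^7n^{11/3}\ll w^2n^4 .
$$
At least $(\frac9{16}-\frac18)k^2n$ triples $(i,j,b)$ are short and have both $I_i$ and $I_j$ good. By (\ref{f:in}), each yields $\binom w2^2$ triples $(u,v,b)\in U\times V\times B$ with $u+bv\in P$, which makes $\gg w^2n^3$ in all. By the Cauchy--Schwarz inequality and (\ref{f:P}),
$$
w^4n^6\ll|P|\,\E\ll Mw^3n^6 .
$$
Hence $M\gg w\ge n^{1/15}$.

For the second bound take $w=2$, so that $V$ has one vector for each good block. For any $x\in X$ the sets $x+I_j$ have disjoint convex hulls, so at most $k/16$ of them have $\langle x+I_j\rangle>16|S|/k$. Thus $(x,x)+v\in P$ for at least $k/2$ vectors $v\in V$. The point $(x,x)+v$ and the slope of $v$ determine $x$ and $v$. Therefore
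$$
|X|k/2\le m|P|\ll M^3n^2
$$
by Lemma \ref{l:slopes} and (\ref{f:P}), that is, $|X|\ll M^3n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intro}]
Removing $0$ from $A$ changes $|A|$, $|AA|$ and $|A:A|$ by at most one, so assume that $0\notin A$ and put $n=|A|$. Theorem \ref{t:main} with $B=A^{-1}$ or $B=A$, and $X=AB$, gives (\ref{f:new1}).

Let $S=AA+A$ and $K=|A:A|/n$. By Theorem \ref{t:Pl} there is a nonempty $Z\subseteq A^{-1}$ with $|ZAA|\le K^2|Z|$. Each of the $|Z|n$ lines $y=x/z+c$, where $z\in Z$ and $c\in A$, contains the $|AA|$ points $(zt,t+c)$, $t\in AA$, of the set $ZAA\times S$. Since $|Z|\le n$ and $|AA|\le n^2$, inequality (\ref{f:rich}) gives
$$
K^2|Z||S|\gg\min\{|AA|^{3/2}(|Z|n)^{1/2},\ |AA||Z|n\}\ge|AA|^{3/2}|Z| .
$$
So $|AA|^3\ll K^4|S|^2$. Also $|AA|\ll|S|^6/n^8$ by the second bound in (\ref{f:main}). Multiplying these inequalities and taking fourth roots, we get $|AA|\ll K|S|^2/n^2$, which is (\ref{f:new2}).
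\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Sh}]
Inequality (\ref{f:Sh1}) follows from (\ref{f:new1}). For (\ref{f:Sh2}), multiply the $11$th power of (\ref{f:new2}) by the $19$th power of (\ref{f:new1}):
$$
|AA+A|^{41}\gg\left(\frac{|AA|}{|A:A|}\right)^{11}|A|^{33+19\cdot\frac{23}{15}}
=\left(\frac{|AA|}{|A:A|}\right)^{11}|A|^{62+\frac2{15}} .
$$
This is stronger than (\ref{f:Sh2}).
\end{proof}

\end{document}
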